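# Disordered Heteropolymers with Crosslinks – Exact Mean-Field Phase Diagram at Two Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a microscopic mean-field model of a two-letter random heteropolymer that is crosslinked at a temperature $T_0$ and observed at any temperature $T$. The sequence and the composition specific crosslinks are both quenched, and the free energy is derived rigorously, without replicas. The network gives each monomer a local entropy, whose distribution we determine. At $T=T_0$ a finite core of the chain freezes discontinuously while long strands stay mobile. The remaining entropy vanishes only at the freezing point of the linear chain, with an essential singularity. Crosslinks of type A-B can make freezing re-entrant. A network prepared molten has a continuous transition on cooling if its core runs out of entropy. A network prepared frozen either melts with a latent heat or never melts.

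---

A crosslinked random heteropolymer (RHP) stores two records: the sequence laid down in synthesis, and the contacts present when the crosslinks were made. Each has its own theory. Linear RHPs freeze much like the random energy model (REM) [1,2], as found by replica [3] and cavity [4] calculations and used in the theory of imprinting [5]. Networks are treated following Deam and Edwards [6,7]. For crosslinked blends [8] and block copolymers [9] this leads to Landau expansions, and Ref. [8] distinguishes preparation from measurement. Those systems carry no random sequence.

Gutman and Shakhnovich [10] combined the two disorders. From a one-step replica ansatz, analyzed numerically, they proposed phases frozen by the crosslinks, by the sequence, or by both. Their calculation is restricted to $T=T_0$, so each temperature describes a different molecule. They left open the heating and cooling of a given network. We know of no later solution of that problem, and of no rigorous result for it even at $T=T_0$.

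Here we obtain the free energy for all $T_0$ and $T$ (eq. 18). The model keeps chain connectivity, a finite entropy per bond, Flory interactions and both quenched disorders. Its geometry is mean-field, so we make no claim about domain sizes or about the three-dimensional continuum chain. Within the model there is no ansatz, and REM statistics are not assumed.

## Theory Development

*The model.* A globule is divided into $V$ cells. Monomer $n=1,\dots,N$ occupies cell $r_n$. It carries a letter $\theta_n=+1$ (A) or $-1$ (B), drawn independently with probabilities $f_+=f$ and $f_-=1-f$. Bond $n$ joins monomers $n$ and $n+1$ and has a rotamer $z_n\in\{1,\dots,k_n\}$. A conformation $\gamma$ is a list of cells and rotamers obeying

$$r_{n+1}=R_n(r_n,z_n).\tag{1}$$

The entries of the table $R$ are quenched, independent and uniform over the cells. This is the mean-field assumption. The $k_n$ are fixed, with $\sum_{j\le n}\ln k_j=\omega n+O(1)$. Mixing rigid and flexible bonds gives any flexibility $\omega>0$.

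If cell $c$ holds $\rho_\theta(c)$ monomers of letter $\theta$, and $\rho=\rho_++\rho_-$, the energy is

$$H=2\chi\sum_c\frac{\rho_+(c)\rho_-(c)}{\rho(c)},\qquad\chi>0.\tag{2}$$

This is the Flory energy at fixed coordination number. Excluded volume is added at the end.

To prepare the network, draw a *native* conformation $\gamma^*$ from the Gibbs distribution of the linear chain at $T_0$. Link each pair of monomers in a common cell $c$ independently, with probability $\mu_{\theta\theta'}/[\rho^*(c)L]$, where $L=\ln V$. A link costs an entropy $L$, so this is the scale on which links compete with $\omega$. The number of links is $M=[\nu+o(1)]N/2L$, where

$$\nu=\frac1N\sum_{c,\theta,\theta'}\mu_{\theta\theta'}\frac{\rho^*_\theta(c)\rho^*_{\theta'}(c)}{\rho^*(c)}.\tag{3}$$

The partition function $Z$ sums $e^{-H/T}$ over conformations in which linked monomers share a cell. We take $V\to\infty$ and $N/(VL)\to\infty$. Limits are in probability over all the disorder.

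The interaction is decoupled by a field $\phi(c)\in[-1,1]$:

$$H=\min_\phi H_\phi,\qquad H_\phi=\sum_n\epsilon(\theta_n,\phi(r_n)),\qquad\epsilon(\theta,u)=\frac\chi2(\theta-u)^2.\tag{4}$$

Restricting $\phi$ to multiples of $1/V$ changes $H$ by $o(N)$ and leaves $e^{o(N)}$ fields. Hence $\ln Z=\max_\phi\ln Z_\phi+o(N)$, where $Z_\phi$ is built from $H_\phi$. With $\langle\cdot\rangle$ the average over cells and $s_+=\max(s,0)$, define

$$\psi_{\phi,\theta}(\tau)=-\tau\ln\langle e^{-\epsilon(\theta,\phi)/\tau}\rangle,\quad\psi_\phi=\sum_\theta f_\theta\psi_{\phi,\theta},\quad g_\phi(s)=\sup_{\tau\ge T}[\psi_\phi(\tau)-\tau s_+].\tag{5}$$

Each $\psi_{\phi,\theta}$ is increasing and concave, lies in $[0,2\chi]$, and is within $O(1/\tau)$ of its limit. The function $g_\phi(s)$ is the free energy of a REM of entropy $s$. The native energy per monomer in the field is $e_\phi=H_\phi(\gamma^*)/N$.

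*Local entropies.* Merge linked monomers, so that the bonds become the edges of a connected graph. For a set $P$ of bonds, let $v(P)$ be the number of vertices it touches, and put

$$h(P)=\omega|P|+L\,[v(P)-|P|].\tag{6}$$

This function is submodular and $h(\emptyset)=0$. For any such function, Fujishige's theorem [11] provides unique numbers $s_n$ with

$$s(P):=\sum_{n\in P}s_n\le h(P)\ \text{ for all }P,\quad\text{with equality on every level set }\{n:s_n\le t\}.\tag{7}$$

We call $s_n$ the local entropy. It can be negative.

The quantity $v(P)-|P|$ is the number of components of $P$ minus its number of independent loops. Among nonempty sets it is smallest for the whole chain, where it is at most 1. Applying eq. 7 to the top level gives $s_n\le\omega+L/(N-1)$.

If $P$ consists of $j$ runs of consecutive bonds, then $v(P)-|P|\ge j-M$. Level sets therefore have at most $M+1$ runs. Call a set *coarse* if it has at most $N/\sqrt L$ runs. There are only $e^{o(N)}$ sets with $O(N/\sqrt L)$ runs.

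*The average over the table.* Fix a small $\delta>0$. Call $(\theta,\gamma^*)$ *regular* if the fraction of A's is within $\delta$ of $f$, and every set $B$ with at most $3N/\sqrt L$ runs obeys

$$\sum_{\theta,c}\Big|\#\{n\in B:\theta_n=\theta,\ r^*_n=c\}-\frac{|B|}N\rho^*_\theta(c)\Big|\le\delta N.\tag{8}$$

If the pairs $(\theta_n,r_n^*)$ are independent and identically distributed, irregularity has probability exponentially small in $N$. This follows from Hoeffding's inequality, applied to each $B$ and each of the $4^V$ choices of signs in eq. 8.

Regularity lets us average over letters. In a sum over $n\in B$ of a bounded function of $(\theta_n,s_n)$ that is monotone in $s_n$, the letter may be averaged with weights $f_\theta$ at a cost $O(\delta N)$. This holds whenever $B$ has at most $2N/\sqrt L$ runs, as one sees by decomposing the function into indicators of level sets.

For the next two lemmas, fix a regular $(\theta,\gamma^*)$ and $M=O(N/L)$ links compatible with it. Let the table be *planted*: the entries used by $\gamma^*$ are fixed, and all others are independent and uniform. Statements about this table hold except with exponentially small probability, uniformly in $\phi$. They therefore hold for all $\phi$ at once.

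A *fold* on a set $B$ of bonds assigns rotamers to $B$ and cells to the vertices it touches, subject to eq. 1. Its *shared set* is $P=\{n\in B:(r_n,z_n)=(r_n^*,z_n^*)\}$. Vertices touched by $P$ sit at their native cells. The other $v(B)-v(P)$ vertices have $V$ choices each. Each bond of $B\setminus P$ then obeys eq. 1 with probability $1/V$, independently. So for bounded weights $q_n\ge0$ with $\langle q_n\rangle=1$,

$$\mathbb E\sum_{\text{folds on }B\text{ sharing }P}\ \prod_{n\in B\setminus P}q_n(r_n)\le e^{h(B)-h(P)+O(M+j)},\tag{9}$$

where $j$ counts the runs of $B$ and $P$. The error term covers linked monomers and the ends of runs.

Call a conformation $\gamma$ of the network *good* if, with shared sets measured from $\gamma$:

(a) every conformation has a coarse shared set;

(b) for each $P$, at most $e^{s(P^c)+\delta N}$ conformations have shared set $P$;

(c) no conformation is in the same cell as $\gamma$ at more than $3N/\sqrt L$ indices outside its shared set.

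Then $\gamma^*$ is good. Item (b) follows from eqs. 7 and 9 and Markov's inequality. A violation of (a) or (c) costs at least $N/\sqrt L-M$ factors of $1/V$ in the count above, so the expected number of violations is $e^{O(N)-N\sqrt L}$.

We use the weights

$$q_n(c)=\exp\big\{[\psi_{\phi,\theta_n}(\tau_n)-\epsilon(\theta_n,\phi(c))]/\tau_n\big\},\qquad\tau_n\ge T.\tag{10}$$

They have mean one and lie between $e^{-2\chi/T}$ and $e^{2\chi/T}$.

**Lemma 1.** *Let $\tau_n\in[T,\delta^{-1/2}]$ be a nonincreasing function of $s_n$. For every $P$, the part $Z_\phi(P)$ of $Z_\phi$ with shared set $P$ obeys*

$$-T\ln Z_\phi(P)\ge|P|e_\phi+\sum_{n\notin P}[\psi_\phi(\tau_n)-\tau_ns_n]-O(\sqrt\delta N).\tag{11}$$

*Proof.* By (a) we may take $P$ coarse. For a level set $B$ put $X_B=\sum_{n\in B\setminus P}[s_n-\ln q_n(r_n)]$. Eq. 7 gives $h(B)-h(P\cap B)\le s(B\setminus P)$. By eq. 9 and Markov's inequality, the sum of $e^{-X_B}$ over folds on $B$ sharing $P\cap B$ is at most $e^{\delta N}$, for all $B$ and $P$. In particular every conformation has $X_B\ge-\delta N$. By eq. 10 and regularity,

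$$H_\phi=|P|e_\phi+\sum_{n\notin P}[\psi_\phi(\tau_n)-\tau_ns_n]+TX_{\rm all}+\int_T^{\delta^{-1/2}}X_{\{n:\tau_n>\tau\}}\,d\tau+O(\delta N).$$

The integral is at least $-\sqrt\delta N$, and $\sum_\gamma e^{-X_{\rm all}}\le e^{\delta N}$. ∎

**Lemma 2.** *Let $P_0$ be a level set, possibly empty, whose complement $U$ has all $s_n>\sqrt\delta$. Then*

$$-T\ln Z_\phi\le|P_0|e_\phi+\sum_{n\in U}g_\phi(s_n)+O(\delta^{1/4}N).\tag{12}$$

*Proof.* We first count the set $\Omega$ of conformations whose shared set contains $P_0$. Consider a reference law in which only the native entries on $P_0$ are fixed. Under it, $|\Omega|$ has mean

$$\bar\Omega=e^{h({\rm all})-h(P_0)+o(N)}=e^{s(U)+o(N)}.$$

Now plant a uniformly chosen assignment of the remaining cells and rotamers. The resulting table has density $|\Omega|/\bar\Omega$ relative to the reference law. Given this table, the planted conformation is uniform in $\Omega$. All assignments are equivalent under relabeling of cells and rotamers, so we may take the planted one to be $\gamma^*$.

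The density shows that $|\Omega|<e^{-\delta N}\bar\Omega$ has probability at most $e^{-\delta N}$. Uniformity and Markov's inequality show that at least half of $\Omega$ is good, since $\gamma^*$ is. By (b), at most $e^{s(U)-3\delta N+o(N)}$ members share more than $4\sqrt\delta N$ bonds of $U$ with $\gamma^*$. Remove these, and those that are not good. The remainder $\Omega'$ has $|\Omega'|\ge e^{s(U)-2\delta N}$.

Next, at each unlinked monomer $n\in U$, relabel the cells by an independent uniform permutation fixing $r_n^*$. This preserves the law of the table and maps conformations to conformations. We hold the original table fixed and average over the permutations.

Let $\tau_n$ be the smallest maximizer in eq. 5 for $s=s_n$. Put $D_n=\psi_\phi'(\tau_n)$ and $\epsilon_n=\psi_\phi(\tau_n)-\tau_nD_n$. These are the letter-averaged relative entropy and energy of the law $q_n/V$. Maximality gives

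$$D_n\le s_n,\qquad g_\phi(s_n)=\epsilon_n-T(s_n-D_n).$$

Write $Q(\gamma)=\prod_{n\in U}q_n(r_n)$. Call $\gamma$ *typical* if its energy on $U$ is within $C\sqrt\delta N$ of $\sum_U\epsilon_n$, and $|\sum_{P\cap U}(\ln q_n-D_n)|\le C\sqrt\delta N$ for every coarse $P$. Let $Y$ be the sum of $Q(\gamma)$ over typical $\gamma\in\Omega'$.

By (c), each $\gamma\in\Omega'$ differs from $\gamma^*$ in all but $O(\sqrt\delta N)$ of its cells on $U$. Under the weight $Q(\gamma)$, the relabeled cells that differ are independent, with laws $q_n/V$ up to $O(1/V)$. For large $C$, Hoeffding's inequality gives $\mathbb EY\ge|\Omega'|e^{-O(\sqrt\delta N)}$.

Suppose $\gamma,\gamma'\in\Omega'$ share $P$. Typicality bounds the factors of $Q(\gamma')$ on $P\cap U$ by $e^{s(P\cap U)+C\sqrt\delta N}$. By (c), the three cells $r_n,r_n',r_n^*$ are distinct at all but $O(\sqrt\delta N)$ indices of $U\setminus P$. The remaining factors of $Q(\gamma)Q(\gamma')$ therefore have mean at most $e^{O(\sqrt\delta N)}$. Summing over $\gamma'$ with (b),

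$$\mathbb EY^2\le|\Omega'|e^{s(U)+O(\sqrt\delta N)}\le(\mathbb EY)^2e^{O(\sqrt\delta N)}.$$

By the Paley–Zygmund inequality, $Y\ge\mathbb EY/2$ with probability at least $e^{-O(\sqrt\delta N)}$. In that event there are at least $\exp[\sum_U(s_n-D_n)-O(\sqrt\delta N)]$ typical conformations, and eq. 12 holds.

Finally, changing one permutation changes $\ln Z_\phi$ by at most $2\chi/T$. The bounded difference inequality then makes the failure probability exponentially small, at the price of an error $O(\delta^{1/4}N)$. ∎

*The average over the preparation.* Apply Lemma 2 with no links and $P_0=\emptyset$. For $\gamma^*$ take the path that starts in cell 1 and always uses rotamer 1. Its later cells are independent and uniform, and given them the table is planted. So the free energy per monomer of the linear chain is at most

$$F_{\rm lin}=\min_\phi\max_{\tau\ge T_0}[\psi_\phi(\tau)-\tau\omega],$$

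up to $o(1)$. Here $\phi$ enters only through the distribution of its values, which in the limit is any law on $[-1,1]$. The bracket is convex in that law and concave in $\tau$. By the minimax theorem, some $\tau_0\ge T_0$ satisfies $\psi_\phi(\tau_0)-\tau_0\omega\ge F_{\rm lin}$ for all $\phi$.

Let $\mathbb P_\phi$ be the law in which the pairs $(\theta_n,r_n^*)$ are independent with probabilities $f_{\theta_n}q_n(c)/V$, taken at $\tau_n=\tau_0$. Under it the rotamers are uniform and the table is planted.

**Lemma 3.** *Let $\kappa>0$, and let $\mathcal B$ be an event concerning $(\theta,R,\gamma^*)$. Suppose $\mathbb P_\phi(\mathcal B)\le e^{-\kappa N}$ whenever $\psi_\phi(\tau_0)-\tau_0\omega\le F_{\rm lin}+\kappa$. Then $\mathcal B$ has probability $o(1)$ in the true preparation.*

*Proof.* Over the unconditioned sequence and table, $\sum_{\gamma\in\mathcal B}\prod_nq_n(r_n)$ has mean $e^{\omega N+o(N)}\mathbb P_\phi(\mathcal B)$. Since $\tau_0\ge T_0$, Markov's inequality gives, for all $\phi$,

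$$\sum_{\gamma\in\mathcal B}e^{-H_\phi/T_0}\le\Big(\sum_{\gamma\in\mathcal B}e^{-H_\phi/\tau_0}\Big)^{\tau_0/T_0}\le e^{-N[\psi_\phi(\tau_0)-\tau_0\omega]/T_0+o(N)}\,\mathbb P_\phi(\mathcal B)^{\tau_0/T_0}.\tag{13}$$

The sum over $\phi$ is exponentially smaller than $e^{-NF_{\rm lin}/T_0}$. ∎

Lemma 3 shows that the true native conformation is regular. It also applies to the event that $(\theta,\gamma^*)$ is regular but Lemma 1 or 2 fails with probability above $\delta$ over the links. That event is exponentially unlikely under $\mathbb P_\phi$, by Markov's inequality. Both lemmas therefore hold for the true network, and we may let $\delta\to0$ slowly.

*The average over the crosslinks.* If $\nu\to0$, eq. 7 gives $s_n\to\omega$ in the mean. Otherwise the link rate at monomer $n$ is $\nu_n/L$, where $\nu_n$ is a bounded function of $(\theta_n,r_n^*)$ with mean $\nu$. Cut the chain into blocks of $\lceil\sqrt L\rceil$ monomers. Apply eq. 8 to the union of the blocks whose mean rate exceeds $\nu$, and to its complement. It shows that the rate is $\nu+o(1)$ on almost all blocks.

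Cells with fewer than $(LN/V)^{1/2}$ monomers hold $o(N)$ monomers in total. In the other cells a given pair is linked with probability $o(L^{-2})$. An exploration of bounded depth from a random link visits $O(L)$ monomers, so it closes no loop. It also avoids any prescribed set of $o(N)$ monomers as link ends, since all rates are $O(1/L)$. Two such explorations are asymptotically independent. Thus the network converges locally to a tree of four-valent junctions, joined by strands with independent exponential lengths of mean $L/\nu$.

By eq. 7, $\sum_n(t-s_n)_+=\max_P[t|P|-h(P)]$. For $t<\omega$, deleting a dangling bond increases the bracket, so the best $P$ consists of whole strands. Hence

$$\sum_n(t-s_n)_+=L\max_J\Big[\sum_{e\subset J}w_e-|J|\Big],\qquad w_e=(1-x_e)_+.\tag{14}$$

Here $J$ is a set of junctions, and $e$ runs over strands with both ends in $J$. The variable $x_e$ is $(\omega-t)/L$ times the strand length, so it is exponential with mean $a=(\omega-t)/\nu$.

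**Lemma 4.** *The maximum in eq. 14, divided by $M$, converges to*

$$\Psi(a)=\max(2A_3-A_4),\qquad A_j=\mathbb E(\Sigma_j-1)_+,\qquad\eta\overset d=[\min(1,\Sigma_3)-x]_+.\tag{15}$$

*Here $\Sigma_j$ is a sum of $j$ independent copies of $\eta$, $x$ is an independent exponential of mean $a$, and the maximum is over laws of $\eta$ solving the last equation. Consequently the distribution of the $s_n$ approaches that of*

$$s=\omega-\nu\lambda,\qquad\lambda\ge0,\qquad\mathbb E(\lambda-a)_+=\Psi(a)/2.\tag{16}$$

*The universal variable $\lambda$ has mean $1/2$. It has a largest value $a_c\in(1/2,\infty)$, which it takes with probability $p_c>0$. Moreover,*

$$\mathbb E(a-\lambda)_+\ge ae^{-1/a},\quad\text{and the ratio of the two sides tends to 1 as }a\to0.\tag{17}$$

*Proof.* Let each strand send at most $w_e$ to its two ends, and let each junction receive at most 1. By max-flow min-cut, the maximum in eq. 14 is $\sum w_e$ minus the largest total flow.

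Theorem 1 of Ref. [12] gives the limiting flow on bipartite graphs with integer capacities that converge locally to a Galton–Watson tree. For our graph, with $w$ rounded to a grid, it states that the flow per junction tends to

$$\inf\Big\{\mathbb E\min(1,\Sigma_4)+2\,\mathbb E\big[w-(w-\zeta)_+-(w-\zeta')_+\big]_+\Big\}.$$

The infimum is over solutions of $\eta\overset d=(w-\zeta)_+$, $\zeta\overset d=(1-\Sigma_3)_+$, and $\zeta'$ is an independent copy of $\zeta$. Because $\mathbb E(w-\zeta-\zeta')_+=A_4-A_3$, subtracting the braces from $2\mathbb Ew$ gives $2A_3-A_4$. Refine the grid and take a weakly convergent subsequence of near-optimal laws. This shows that the limit $\Psi$ exists and equals $2A_3-A_4$ for some solution of eq. 15.

Conversely, any solution defines stationary messages $\eta$ on the directed edges of the tree. Put $\sigma=1$ at a junction whose four incoming messages sum to more than 1, and $\sigma=0$ otherwise. Ties have probability zero. On a strand, let $y$ and $y'$ be the values of $\Sigma_3-1$ at its two ends. The pair $(\sigma,\sigma')$ maximizes $y\sigma+y'\sigma'+w\sigma\sigma'$, and this maximum has mean $A_3+A_4$. Symmetry among the four messages gives $\mathbb Ey\sigma=(3A_4-\mathbb E\sigma)/4$. Therefore

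$$2\,\mathbb Ew\sigma\sigma'-\mathbb E\sigma=2A_3-A_4.$$

Let $\bar\sigma$ be the conditional mean of $\sigma$ given all lengths. Replacing $\sigma\sigma'$ by $\min(\bar\sigma,\bar\sigma')$ cannot lower the left side. Approximate $\bar\sigma$ by a function of a finite neighborhood, and let $J$ be the set where it exceeds a common uniform random threshold. This gives $\Psi\ge2A_3-A_4$, which proves eq. 15. Eq. 16 follows from eq. 14, and $\Psi(0^+)=1$ gives the mean.

Taking all junctions in $J$ gives $\Psi\ge1-2a+2ae^{-1/a}$, so $a_c>1/2$. Splitting each $w_e$ equally between its ends gives

$$\Psi\le\mathbb E\big(\tfrac12\textstyle\sum_{i=1}^4w_i-1\big)_+\le1-2a+2ae^{-1/a}+\Pr\big(\textstyle\sum_{i=1}^4x_i>2\big).$$

Since $\mathbb E(a-\lambda)_+=a-\frac12+\frac12\Psi$, these bounds yield eq. 17.

To study the top of the distribution we may use a random four-regular multigraph on $M$ junctions, since it has the same local limit. A set of $j$ junctions with positive value contains $\ell$ strands, $j<\ell\le2j$, with $\sum x_e<\ell-j$. Put $z=1-j/\ell\le1/2$. The expected number of such configurations is at most

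$$\Big(\frac{eM}j\Big)^j16^j\Big(\frac jM\Big)^\ell\Big(\frac{ez}a\Big)^\ell\le\Big[\frac{16e^2}a\,z\Big(\frac jM\Big)^z\Big]^\ell.$$

The four factors count junctions, half-edges, pairings and lengths. The bracket tends to zero for fixed $j$ and $\ell$. It is at most $1/2$ if $a\ge16e^2$, and also if $a\ge1/2$ and $j\le e^{-64e}M$. In both ranges the sum over $j$ and $\ell$ tends to zero by dominated convergence.

The first range gives $a_c<\infty$. The second shows that for $1/2<a<a_c$ the optimal set contains a fixed fraction of all strands, and hence of the total length. Rescaling the lengths then bounds $-\Psi'$ away from zero up to $a_c$. This is the atom $p_c>0$. ∎

*The free energy.* In Lemma 1, choose $\tau_n$ as the smallest maximizer of $\psi_\phi(\tau)-\tau(s_n)_+$ on $[T,\delta^{-1/2}]$. Summing over $P$ gives

$$-T\ln Z_\phi\ge\sum_n\min\{e_\phi,g_\phi(s_n)\}-O(\sqrt\delta N).$$

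For the reverse bound take a field minimizing this sum. Permuting its values among the cells leaves $g_\phi$ unchanged, and the average of $e_\phi$ over permutations is $g_\phi(0)+o(1)$. We may thus assume $e_\phi\le g_\phi(0)+o(1)$.

Apply Lemma 2 with $P_0=\{n:g_\phi(s_n)\ge e_\phi\text{ or }s_n\le\sqrt\delta\}$. For every $K\ge T$, the function $g_\phi$ is within $O(1/K)$ of a $K$-Lipschitz function. So the two bounds meet as $\delta\to0$, and Lemma 4 applies uniformly in $\phi$. We have proved the main result.

**Theorem.** *For all $f$, $\omega$, $\chi$, $\mu_{\theta\theta'}$ and all $T_0,T>0$, the free energy per monomer is $-(T/N)\ln Z=F+o(1)$, with*

$$\boxed{F=\min_\phi\ \mathbb E\,\min\{e_\phi,\ g_\phi(\omega-\nu\lambda)\}.}\tag{18}$$

Each monomer either keeps its native position or acts as a REM with its own entropy. The preparation enters only through the native cell compositions, which fix $\nu$ and $e_\phi$.

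*The symmetric chain.* We now evaluate eq. 18 at $f=1/2$, the composition in the phase diagram of Ref. [10], with at least one $\mu_{\theta\theta'}>0$. Let $m(\tau)$ be the largest root of $m=\tanh(\chi m/\tau)$, and put

$$I(m)=\tfrac12[(1+m)\ln(1+m)+(1-m)\ln(1-m)],\qquad G_\tau(u)=e^{-\chi(1+u^2)/2\tau}\cosh(\chi u/\tau).$$

Jensen's inequality gives

$$\psi_\phi(\tau)\ge-\tau\ln\langle G_\tau(\phi)\rangle\ge\frac\chi2[1-m(\tau)^2]+\tau I(m(\tau)).$$

Equality holds throughout only if $\phi=\pm m(\tau)$ on half of the cells each. The right side has derivative $I(m(\tau))$. Hence $\tau_0=\max(T_0,T_f)$, where $I(m(T_f))=\omega$ defines the freezing point of the linear chain. If $\omega\ge\ln2$, we set $T_f=0$.

Put $m_0=m(\tau_0)$. By compactness, nearly optimal fields are close to $\pm m_0$. Lemma 3 and Hoeffding's inequality then show that the native density is uniform, with mean letter $\pm m_0$ in half of the cells each. Thus

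$$\nu=\tfrac14(\mu_{AA}+\mu_{BB})(1+m_0^2)+\tfrac12\mu_{AB}(1-m_0^2).\tag{19}$$

Also $e_\phi\ge\langle e(|\phi|)\rangle$, where $e(u)=\frac\chi2(1-2m_0u+u^2)$. Equality holds when the signs of $\phi$ follow the native pattern.

For $T\ge\tau_0$, eq. 18 reduces to a minimum over one number:

$$F=\min_{m(T)\le u\le m_0}\big[e(u)-T\,\mathbb E(s-t(u))_+\big],\qquad t(u)=\frac{\chi m_0u}T-\ln\cosh\frac{\chi u}T.\tag{20}$$

To prove this, first bound $g_\phi$ from below by setting $\tau=T$. Moving each $|\phi(c)|$ into $[m(T),m_0]$ lowers $e$ and raises $G_T$. On that interval $G_T$ is concave. Indeed, with $b=\chi/T$ and $y=\tanh bu\le u$, the sign of $G_T''$ is that of

$$bu\,(u+1/u-2y)-1\le bu\,(1/y-y)-1=\frac{2bu}{\sinh2bu}-1<0.$$

Since $e$ is convex, a constant $|\phi|=u$ is best, and the right side of eq. 20 is a lower bound. It is attained. We have $y\le m_0$, so $t(u)\ge I(y)=\psi'_\phi(T)$. Hence $\tau=T$ is the true maximizer for every $s\ge t(u)$.

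Apply the same steps to eq. 11 with $\tau_n=T$. They show that a Gibbs-typical conformation shares with $\gamma^*$ the bonds $\{s_n<t(u)\}$, up to $o(N)$ exceptions. The native fraction is therefore $p=\Pr(s<t(u))$, provided the minimizer is unique and $t(u)$ is not an atom of $s$.

*Crosslinking and observing at one temperature.* For $T=T_0>T_f$, eq. 20 forces $u=m_0$. With $a=[\omega-I(m_0)]/\nu$,

$$F=\frac\chi2(1-m_0^2)-TS,\qquad S=\nu\,\mathbb E(a-\lambda)_+,\qquad p=\Pr(\lambda>a).\tag{21}$$

The lower bound obtained from $\tau=T$ holds at every $T$. It touches $F$ at $T_0$, where its minimizer $|\phi|=m_0$ is unique and its slope is $-S$. As $F$ is concave in $T$, it has the same slope. So $S$ is the entropy, and the energy is exactly that of the linear chain.

There are three regimes.

1. For $a>a_c$ the globule is molten and $p=0$.
2. At $a=a_c$ the native fraction jumps to $p_c$. For $0<a<a_c$ a frozen core coexists with mobile strands, and eq. 17 gives $p<1$.
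3. For $T,T_0\le T_f$, eq. 11 with $\tau_n=T_f$ charges each non-native bond at least $T_f(\omega-s_n)$ above the native free energy. Since $\lambda>0$ almost surely by eq. 17, $p=1$.

If $T_f>0$, eq. 17 gives the approach to complete freezing:

$$S\simeq[\omega-I(m_0)]\exp\Big[-\frac\nu{\omega-I(m_0)}\Big],\qquad T\downarrow T_f.$$

These results give a precise form to the three mechanisms proposed in Ref. [10]. Monomers with $s<0$ are frozen by the crosslinks alone. Those with $0<s<I(m_0)<\omega$ need both disorders. The sequence alone suffices below $T_f$. The first two mechanisms can act in different parts of one molecule.

The order parameter behaves differently from that of Ref. [10]. There, freezing is measured by $\xi=1-\sum_ip_i^2$, where $p_i$ are the Gibbs weights. For $T'$ slightly below $T_0$, positivity of $S$ gives

$$\sum_ip_i^{T_0/T'}=e^{-N[F(T')-F(T_0)]/T'+o(N)}\to0.$$

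Hence $\xi\to1$ at every $T=T_0>T_f$, whatever the $\mu_{\theta\theta'}$. In this model crosslinks do not produce a few dominant folds above $T_f$, and $\xi$ misses the jump in $p$.

With A-B links only, $a=2[\omega-I(m_0)]/[\mu_{AB}(1-m_0^2)]$. The function $I$ is convex in $m_0^2$. The derivative of $a$ with respect to $m_0^2$ has the sign of

$$\omega-I-(1-m_0^2)\frac{dI}{d(m_0^2)},$$

which decreases from $\omega-\frac12$ to $\omega-\ln2$. Lowering the temperature therefore favors the core when $\omega\le\frac12$ and disfavors it when $\omega\ge\ln2$. In the second case segregation removes A-B contacts faster than it removes entropy.

For $\frac12<\omega<\ln2$, the parameter $a$ first rises and then falls to zero. If $\mu_{AB}$ is slightly above $2\omega/a_c$, the core is present at high temperature, disappears, and returns. Both changes are discontinuous.

*Heating a given network.* Let $s_c=\omega-\nu a_c$ be the smallest value of $s$, and suppose $s_c<I(m_0)$, so that the network is prepared with a core. If $s_c<0$, then $t(u)\ge0$ gives $p\ge p_c$ at all $T\ge\tau_0$. The core never melts.

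For $s_c>0$, write eq. 20 as $F=\min(F_0,F_1)$, where

$$F_0=\frac\chi2[1-m(T)^2]-T[\omega-\nu/2-I(m(T))],$$

$$F_1=\min_{p\ge p_c,\ 0\le u\le1}\Big[p\,e(u)-(1-p)T\ln G_T(u)-T\int_p^1s(p')\,dp'\Big],$$

and $s(p')$ is the quantile function of $s$. A minimizer of $F_1$ obeys $u=pm_0+(1-p)\tanh(\chi u/T)$ and has energy $\frac\chi2(1-u^2)$. For $T>\tau_0$ this gives $u\ge m(T)+p_c[m_0-m(T)]>m(T)$. The branch $F_1$ thus has strictly lower energy than $F_0$, and $(F_1-F_0)/T$ is strictly increasing.

That difference is negative at $\tau_0$ and tends to $p_cs_c>0$ as $T\to\infty$. There is therefore exactly one melting temperature $T_m>\tau_0$. At $T_m$ the native fraction drops from at least $p_c$ to zero, with latent heat $\frac\chi2[u^2-m(T_m)^2]>0$ per monomer.

*Cooling a given network.* Suppose $I(m_0)<s_c$, so that the network is prepared molten. The Gibbs variational inequality, with the native profile as trial law, gives $\psi_\phi(\tau)\le e_\phi+\tau I(m_0)$. Hence $g_\phi(s)\le e_\phi$, and

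$$F=\min_\phi\mathbb E\,g_\phi(s)\ge F_0.$$

The free energy remembers the preparation only through $\nu$. Equality requires $|\phi|=m(T)$, with $\tau=T$ optimal for almost every $s$. That happens exactly when $I(m(T))\le s_c$.

If $s_c<\ln2$, there is thus a transition at the temperature $T_1>T_f$ defined by $I(m(T_1))=s_c$, where the core runs out of entropy. Below it the trial field $\pm m(T)$ gives $0<F-F_0=O((T_1-T)^2)$, so the transition has no latent heat. At lower temperatures, and for the cooling of a partly frozen network, the free energy is still given by eq. 18. We have not reduced it to a single amplitude there.

*Excluded volume.* Add $v_0\sum_c|\rho(c)-N/V|$ to $H$, with $v_0\ge0$. This can only lower partition sums, so eqs. 11 and 13 remain valid. Every explicit trial field used above has the form $\pm u$ and gives a uniform mean density.

In Lemma 2 we may add to typicality that the cell occupancies differ from their means by $O(\sqrt\delta N)$ in total, by the argument given for eq. 8. The new term is then negligible on typical conformations, and it has bounded differences. Hence eqs. 19–21, the melting at $T_m$ and the transition at $T_1$ hold for every $v_0$.

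Whether the partly frozen globule persists in three dimensions is open. A direct test would be to crosslink a simulated globule and measure the retention of native positions as a function of strand length, at $T_0$ and on heating.

## Acknowledgments

The two-temperature problem was posed in Ref. [10], and several tools are borrowed. Eq. 1 is a random trellis code [13]; the link between tree codes and directed polymers is developed in Ref. [14]. The nested bounds of Lemma 1 follow the generalized REM and its nonhierarchical version [1,15]. Decomposition by density appears in load balancing [16] and in the recovery of planted subgraphs [17]. Planting [18] and the sharpening of a second moment by concentration [19] are standard in random combinatorics. Freezing by constraints drawn from equilibrium is the idea of random pinning [20], and rigid cores in proteins have been studied by constraint counting [21].
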